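\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cr}{C^*_{\mathrm r}\Gamma}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Novikov conjecture \& Hadamard manifolds]{The Novikov conjecture, groups of diffeomorphisms and finite-dimensional Hadamard manifolds}
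\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gong, Wu, Xie and Yu that $\mu$-discrete groups of diffeomorphisms of a closed manifold satisfy the rational strong Novikov conjecture. The proof takes place on finite-dimensional spaces and rests on Bott periodicity, the Chern character and Stokes' theorem. It uses no earlier case of the Novikov or Baum--Connes conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed oriented manifold with fundamental group $\Gamma$, each cohomology class of $\Gamma$ determines a higher signature. Novikov conjectured that these numbers depend only on the oriented homotopy type. Higher index theory derives this from the \emph{rational strong Novikov conjecture} for $\Gamma$, which says that the assembly map $K_*(B\Gamma)\to K_*(\Cr)$ is rationally injective.

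Gong, Wu, Xie and Yu \cite{GWXY} proved the latter conjecture for discrete groups of diffeomorphisms, extending the volume-preserving case treated in \cite{GWY}. The purpose of this article is to give a direct proof of their theorem.

We first recall their notion of discreteness. Let $N$ be a closed smooth manifold with a Riemannian metric $g$ and a regular (hence finite) Borel measure $\mu$. For $\varphi,\psi\in\Diff(N)$ and $x\in N$, put
\begin{align*}
\kappa_x(\varphi,\psi)&=\log\max\bigl\{\|D_{\varphi^{-1}x}(\psi^{-1}\varphi)\|_g,\ \|D_{\psi^{-1}x}(\varphi^{-1}\psi)\|_g\bigr\},\\
d_{\mu,g}(\varphi,\psi)&=\Bigl(\int_N\kappa_x(\varphi,\psi)^2\,\dd\mu(x)\Bigr)^{1/2}.
\end{align*}
A countable subgroup $\Gamma\le\Diff(N)$ is \emph{$\mu$-discrete} if $\inf_{\tau\in\Gamma}d_{\tau_*\mu,g}(\gamma,1)\to\infty$ as $\gamma\to\infty$, that is, as $\gamma$ leaves every finite subset of $\Gamma$.

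\begin{thmintro}[\cite{GWXY}]\label{thm:A}
A countable group of diffeomorphisms of a closed smooth manifold which is $\mu$-discrete for some regular Borel measure $\mu$ satisfies the rational strong Novikov conjecture.
\end{thmintro}

Two routes to this theorem are known. The original one develops continuous fields of infinite-dimensional nonpositively curved spaces, attaches $C^*$-algebras to them, and uses equivariant $KK$-theory with real coefficients. The second is due to Tian and Yu \cite[Section~12]{TY} and to Deng and Tian \cite{DT}. It uses snowflake embeddings of symmetric spaces \cite{LS,NS} to embed $\Gamma$ coarsely into an $L^p$-space, where the theorem of Kasparov and Yu \cite{KY} on Banach spaces with Property~(H) applies. That route also gives integral injectivity and treats higher derivatives, which we do not attempt. Its reduction step is short, but the $K$-theoretic work is passed on to \cite{KY}. Both routes thus depend on a proper coefficient algebra built from an infinite-dimensional space, and on the Baum--Connes isomorphism for such algebras.

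The proof below needs none of these tools, and no embedding theorem. Replacing $\mu$ by a Riemann sum reduces Theorem~\ref{thm:A} to the following statement, which we prove in full. A \emph{Hadamard manifold} is a finite-dimensional, complete, simply connected Riemannian manifold of nonpositive sectional curvature.

\begin{thmintro}\label{thm:B}
Let $\Gamma$ be a countable group and let $\rho_\pm\colon\Gamma\to\R$ be functions with $\rho_-(\gamma)\to\infty$ as $\gamma\to\infty$. Suppose that for every finite $T\subset\Gamma$ there are a Hadamard manifold $M$ and a map $f\colon\Gamma\to M$ such that
\begin{align*}
d(f(\tau),f(\gamma))&\le\rho_+(\tau^{-1}\gamma)\qquad\text{for all }\tau,\gamma\in\Gamma,\\
d(f(\tau),f(\gamma))&\ge\rho_-(\tau^{-1}\gamma)\qquad\text{for all }\tau,\gamma\in T.
\end{align*}
Then $\Gamma$ satisfies the rational strong Novikov conjecture.
\end{thmintro}

The second theorem of \cite{GWXY}, on continuous fields, follows as well.

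\begin{corintro}\label{cor:C}
The rational strong Novikov conjecture holds for countable groups that embed coarsely into an admissible Hilbert--Hadamard space. In particular, it holds for those with an isometric, metrically proper action on an admissible continuous field of such spaces.
\end{corintro}

For Hilbert space this is the rational form of a theorem of Yu and of Skandalis, Tu and Yu \cite{Yu,STY}. A coarse analogue is proved in \cite{GWWY}.

The proof of Theorem~\ref{thm:B} has three ingredients. We list them together with their origins.
\begin{enumerate}
\item It suffices to find almost invariant maps $\alpha\colon W\to\R^n$, on free proper $\Gamma$-spaces, whose zero sets are compact and remain cohomologically nontrivial in $W/\Gamma$. The dimension $n$ may grow freely, because the Lipschitz constant of the Bott projection does not depend on it. This criterion is a variant of the Lipschitz cohomology of Connes, Gromov and Moscovici \cite{CGM}. For the principle that one class detects all the others, compare \cite{Dra}. The passage to a product of $C^*$-algebras modulo their sum follows \cite{HS,KY}.

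\item The map $\alpha$ is the radial vector field of Mishchenko and Kasparov \cite{Mis,Kas}. Since $f$ is not equivariant, we interpolate between its translates by sharing the unit interval among them. This is a finite version of the deformation technique of \cite{GWY,GWXY}. The use of probability measures as parameters goes back to Higson \cite{Hig}.

\item For a given degree of almost invariance, we interpolate over a single cocompact complex, and we check nontriviality there by Stokes' theorem and the pigeonhole principle. The computation is a zigzag in the manner of Weil \cite{Weil}. This step is the main new point, and it takes the place of the proper coefficient algebra. Torsion in $\Gamma$ needs no separate treatment.
\end{enumerate}

Section~\ref{sec:prelim} collects the standard facts we use. Sections~\ref{sec:mix} and~\ref{sec:bott} carry out (2) and (3). Section~\ref{sec:diffeo} deals with diffeomorphisms. Section~\ref{sec:main} establishes (1) and completes the proofs.

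\section{Preliminaries}\label{sec:prelim}

Apart from $B\Gamma$, the spaces whose $K$-theory or cohomology we take are locally compact, Hausdorff and second countable. Their $K$-theory has compact supports. Cohomology is \v Cech cohomology, and all (co)homology has real coefficients.

\subsection{The rational strong Novikov conjecture}\label{subsec:assembly}

A $K$-homology class $\xi\in K_*(Y)$ of a finite complex $Y$ defines slant products
\[
K_0(C(Y)\otimes A)\to K_*(A),\qquad u\mapsto u/\xi,
\]
which are natural in the $C^*$-algebra $A$ and compatible with Morita equivalence \cite{Bla}. For commutative $A$ one has $\ch(u/\xi)=\ch u/\ch\xi$.

Let $Y\subset B\Gamma$ be a finite connected subcomplex and let $\widetilde Y\to Y$ be the induced principal $\Gamma$-bundle. Choose a partition of unity $\phi_1,\dots,\phi_l$ on $Y$ and sections $s_a$ of $\widetilde Y$ defined near $\supp\phi_a$. Write $s_a=\gamma_{ab}s_b$. The function $\gamma_{ab}$ takes finitely many values on $\supp\phi_a\cap\supp\phi_b$. The Mishchenko line bundle is given by the projection
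\[
P=\bigl(\sqrt{\phi_a\phi_b}\;\gamma_{ab}\bigr)_{a,b}\in M_l(C(Y)\otimes\Cr),
\]
and the maps $\xi\mapsto[P]/\xi$ define the assembly map
\[
\Ind\colon K_*(B\Gamma)=\varinjlim_Y K_*(Y)\longrightarrow K_*(\Cr).
\]
This is the usual description of the composite $K_*^\Gamma(E\Gamma)\to K_*^\Gamma(\underline E\Gamma)\to K_*(\Cr)$ considered in \cite{GWXY}; see \cite{Kas}, and the computation for free proper cocompact actions in \cite[Section~4]{Land}. The rational strong Novikov conjecture says that every element of $\ker\Ind$ is torsion, or equivalently has zero Chern character in $H_*(B\Gamma)$.

\subsection{Bott projections}

Let $n>0$ be even and let $c\colon\R^{n+1}\to M_{2^{n/2}}(\mathbb C)$ be a Clifford representation, so that $c(v)^*=c(v)$ and $c(v)^2=|v|^2$. Put
\[
\beta(v)=\tfrac12+\tfrac12\,c\Bigl(\cos(\pi|v|),\ \sin(\pi|v|)\frac v{|v|}\Bigr)\qquad(v\in\R^n,\ |v|\le1),
\]
and extend $\beta$ to $\R^n$ by its constant value $\beta_\infty$ on the unit sphere. Each $\beta(v)$ is a projection, and $[\beta]-[\beta_\infty]$ generates $K^0(\R^n)$ \cite{ABS}. Since $c$ is isometric and the exponential map of the round sphere is $1$-Lipschitz, we have, for every $n$,
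\begin{equation}\label{eq:lip}
\|\beta(v)-\beta(v')\|\le2|v-v'|.
\end{equation}

If $\alpha\colon W\to\R^n$ is continuous with compact zero set, let $[\alpha]\in H^n_c(W)$ be the pullback of the generator of $H^n(\R^n,\R^n\setminus0)$. It is unchanged by homotopies with compact zero set. If $\{|\alpha|\le1\}$ is compact, we also have the class $\Bott(\alpha)=[\beta\circ\alpha]-[\beta_\infty]\in K^0(W)$. By naturality, $\ch\Bott(\alpha)=[\alpha]$ for the appropriate orientation of $\R^n$.

\subsection{Transfers}

Let $\pi\colon E\to Z$ be a covering map, possibly with infinitely many sheets. Summation over the sheets defines $\pi_!\colon H_c^*(E)\to H_c^*(Z)$. This map commutes with restriction to closed subsets of $Z$ and satisfies the projection formula $\pi_!(\pi^*\omega\cup u)=\omega\cup\pi_!u$.

The spaces $\ell^2(\pi^{-1}z)$ are the fibers of a Hilbert $C_0(Z)$-module $\Hm_\pi$, on which $C_0(E)$ acts by compact operators. This defines $\pi_!\colon K^0(E)\to K^0(Z)$. If $\pi$ is a principal $\Gamma$-bundle, the natural action on $\Hm_\pi$ identifies $C_0(E)\rtimes_{\mathrm r}\Gamma$ with $\mathcal K(\Hm_\pi)$, which is Morita equivalent to $C_0(Z)$ \cite{Green}.

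Both transfers commute with external products. On classes coming from an open set where $\pi$ is injective, both are extension by zero. These two properties give the following well-known fact.

\begin{lem}\label{lem:ch}
We have $\ch\pi_!u=\pi_!\ch u$ for all $u\in K^0(E)$.
\end{lem}

\begin{proof}
The class $u$ comes from a relatively compact open set $U$. Choose a continuous $\psi\colon E\to\R^n$, with $n$ even, such that $|\psi(x)-\psi(x')|>2$ for distinct $x,x'\in U$ in the same fiber. A large multiple of a finite partition of unity on $\overline U$, subordinate to open sets where $\pi$ is injective, will do. Let $b=[\beta]-[\beta_\infty]$. The shear $(x,v)\mapsto(x,v+\psi(x))$ of $E\times\R^n$ is properly homotopic to the identity. So $u\times b$ comes from the open set $\{(x,v):x\in U,\ |v-\psi(x)|<1\}$, on which $\pi\times\mathrm{id}$ is injective. Hence the lemma holds for $u\times b$ and $\pi\times\mathrm{id}$. Now cancel $\ch b$.
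\end{proof}

\subsection{Hadamard manifolds}

We refer to \cite[Part~II]{BH}. Products and rescalings of Hadamard manifolds are Hadamard manifolds. In a Hadamard manifold $M$, the inverse $\log_x\colon M\to T_xM$ of the exponential map is $1$-Lipschitz and depends smoothly on $x$, and $|\log_xy|=d(x,y)$. Given a base point $o$ and $\lambda\in[0,1]$, write $\lambda\cdot y=\exp_o(\lambda\log_oy)$. The map $y\mapsto\lambda\cdot y$ is $1$-Lipschitz, by convexity of the distance function.

\section{Interpolation between translates}\label{sec:mix}

In this section and the next, $\Gamma$ satisfies the hypothesis of Theorem~\ref{thm:B}, and we fix a finite set $S\subset\Gamma$ and a number $0<\varepsilon<1$. We begin by extracting what is needed at this one scale.

\begin{lem}\label{lem:scale}
There are a finite symmetric set $B\subset\Gamma$ containing $1$, a Hadamard manifold $M$ of positive dimension, and an injective proper map $f\colon\Gamma\to M$ such that
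\begin{enumerate}
\item[(a)] $d(f(\tau),f(\tau\gamma))\le\varepsilon$ for all $\tau\in\Gamma$ and $\gamma\in S$;
\item[(b)] if $\tau\in B$, $\gamma\in\Gamma$ and $d(f(\tau),f(\gamma))\le9$, then $\tau^{-1}\gamma\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a proper length function $|\cdot|$ on $\Gamma$ and an injective function $\ell\colon\Gamma\to\R$ with $|\gamma|\le\ell(\gamma)\le|\gamma|+1$. Choose $\delta>0$ with $\delta(\rho_+(\gamma)+|\gamma|+1)\le\varepsilon$ for all $\gamma\in S$. Choose $B$ to contain the finite set $\{\rho_-\le9/\delta\}$. Let $f_0\colon\Gamma\to M_0$ be the map that the hypothesis provides for
\[
T=\{\gamma:\ell(\gamma)\le\textstyle\max_B\ell+9/\delta\}\supset B.
\]
Let $M$ be $M_0\times\R$ with distances multiplied by $\delta$, and put $f=(f_0,\ell)$. This map is injective and proper, and it satisfies (a). In the situation of (b), the second coordinate forces $\gamma\in T$. The first coordinate then gives $\rho_-(\tau^{-1}\gamma)\le9/\delta$.
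\end{proof}

\begin{constr}
Put $k=|B|$. For $0\le j\le k$, let $L_j$ be the set of tuples $(\gamma_0,\dots,\gamma_j)$ in $\Gamma$, with repetitions allowed, such that $\gamma_r^{-1}\gamma_s\in B$ for all $r,s$. Let $L$ be the $\Delta$-complex with one $j$-simplex for each such tuple, the face $\partial_r$ being obtained by deleting $\gamma_r$. It is locally finite. Since the simplices are ordered, left translation is a free, proper and cocompact action of $\Gamma$ on $L$.
\end{constr}

\begin{lem}\label{lem:mix}
There are a Hadamard manifold $X$ of even dimension $n>0$ and a proper continuous map $F\colon L\to X$ such that
\begin{enumerate}
\item $F$ is injective on each $\Gamma$-orbit;
\item $d(F(\gamma^{-1}p),F(p))\le\varepsilon$ for all $p\in L$ and $\gamma\in S$;
\item if $p$ lies in a closed simplex with vertex $\tau$, and $d(F(\tau^{-1}p),F(\gamma^{-1}p))\le6$, then $\tau^{-1}\gamma\in B$.
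\end{enumerate}
\end{lem}

\begin{proof}
Let $X=M^{2k}$, with $d(x,y)^2=\frac1{2k}\sum_id(x_i,y_i)^2$, and fix a base point in $M$. Divide $[0,1]$ into $2k$ equal intervals, with midpoints $m_1,\dots,m_{2k}$.

A point $p$ with barycentric coordinates $(t_0,\dots,t_j)$ in the simplex $(\gamma_0,\dots,\gamma_j)$ cuts $[0,1]$ into consecutive pieces of lengths $t_0,\dots,t_j$. Label these pieces $\gamma_0,\dots,\gamma_j$, and let $C(p)$ be the set of their endpoints. Let $h_i(p)$ be the label of a piece containing $m_i$, and put
\[
\lambda_i(p)=\min\{1,\,4k\operatorname{dist}(m_i,C(p))\},\qquad
F(p)=\bigl(\lambda_i(p)\cdot f(h_i(p)^{-1})\bigr)_{i=1}^{2k}.
\]
Pieces of length zero have no effect, so this is compatible with faces. The function $\lambda_i$ is continuous, and $h_i$ is unambiguous and locally constant where $\lambda_i>0$. As $h_i$ takes finitely many values on each simplex, $F$ is well defined and continuous.

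The $i$-th coordinate of $F(\gamma^{-1}p)$ is $\lambda_i(p)\cdot f(h_i(p)^{-1}\gamma)$, so (2) follows from Lemma~\ref{lem:scale}(a).

We have $\lambda_i(p)=1$ unless $C(p)$ meets the interior of the $i$-th interval. Since $C(p)$ has at most $k$ points in $(0,1)$, there are at least $k$ indices with $\lambda_i(p)=1$. Any one of them gives (1), because $f$ is injective. Likewise, because $f$ is proper, a bound on $F(p)$ confines some vertex $h_i(p)$ to a finite set. Thus $F$ is proper. In the situation of (3), one of these indices satisfies
\[
d\bigl(f(h_i(p)^{-1}\tau),f(h_i(p)^{-1}\gamma)\bigr)\le6\sqrt2<9.
\]
Since $h_i(p)^{-1}\tau\in B$, Lemma~\ref{lem:scale}(b) gives $\tau^{-1}\gamma\in B$.
\end{proof}

\section{Almost invariant Bott maps}\label{sec:bott}

In this section we turn $F$ into an object of the following kind.

\begin{defn}\label{def:bott}
Let $W$ be a free and proper $\Gamma$-space, with quotient map $\pi_W\colon W\to W/\Gamma$. An \emph{$(S,\varepsilon)$-Bott map} is a continuous map $\alpha\colon W\to\R^n$, with $n>0$ even, such that $\{|\alpha|\le2\}$ is compact and
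\[
|\alpha(\gamma^{-1}w)-\alpha(w)|\le\varepsilon\qquad\text{for all }w\in W,\ \gamma\in S.
\]
It is \emph{essential} if $(\pi_W)_![\alpha]\ne0$ in $H^n_c(W/\Gamma)$.
\end{defn}

\begin{constr}\label{constr:W}
Choose a closed ball $D\subset X$ whose interior contains the $3$-neighborhood of $F(\sigma)$ for each of the finitely many simplices $\sigma$ having $1$ as a vertex. Let $\Gamma$ act on $L\times D$ through the first factor, and put
\begin{align*}
G_\gamma&=\{(p,x)\in L\times D: x=F(\gamma^{-1}p)\}=\gamma G_1,\\
U_\gamma&=\{(p,x)\in L\times D: d(x,F(\gamma^{-1}p))<3\}=\gamma U_1.
\end{align*}
Let $W=\bigcup_\gamma U_\gamma$. Identify all the tangent spaces of $X$ with $\R^n$ by a global orthonormal frame, and define
\[
\alpha\colon W\to\R^n,\qquad\alpha(p,x)=\log_xF(p).
\]
\end{constr}

We shall compute with piecewise smooth forms on open subsets of $L\times D$ and of $(L/\Gamma)\times D$. Such a form is a family of smooth forms, one on the relevant part of each $\sigma\times D$, compatible with restriction to faces (cf.\ \cite[Chapter~2]{Dup}). These forms admit partitions of unity and satisfy the Poincar\'e lemma, by linear contraction in local coordinates. By the usual sheaf argument, those with compact support therefore compute $H^*_c$.

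\begin{prop}\label{prop:essential}
The map $\alpha$ is an essential $(S,\varepsilon)$-Bott map.
\end{prop}

\begin{proof}
Since $F$ is proper, $U_1$ is relatively compact in $L\times D$, and $\{|\alpha|\le2\}$ is a compact subset of $U_1$. Almost invariance follows from Lemma~\ref{lem:mix}(2), because $\log_x$ is $1$-Lipschitz. It remains to show that $\alpha$ is essential.

The family $(U_\gamma)$ is locally finite, and the compact sets $G_\gamma$ are pairwise disjoint by Lemma~\ref{lem:mix}(1). So the open sets $U_\gamma\setminus\bigcup_{\tau\ne\gamma}G_\tau$ cover $W$. Choose a piecewise smooth partition of unity $(q_\gamma)$ on $W$ subordinate to them, with $q_\gamma(w)=q_1(\gamma^{-1}w)$. Then $q_1=1$ on an open neighborhood $O\subset U_1$ of $G_1=\alpha^{-1}(0)$.

Represent $[\alpha|_O]$, and hence $[\alpha]$, by a closed $n$-form $\theta$ with compact support in $O$. Over the vertex $1$ of $L$, the vector field $x\mapsto\log_xF(1)$ has a single zero, with derivative $-\mathrm{id}$. Thus $\int_{\{1\}\times D}\theta=\pm1$.

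Suppose that $\alpha$ is not essential. Then
\[
\sum_{\gamma\in\Gamma}\gamma_*\theta=\dd\eta
\]
for an invariant $(n-1)$-form $\eta$ on $W$ whose support is compact modulo $\Gamma$. We extend products with $\eta$ by zero to $L\times D$. For any tuple $\sigma=(\gamma_0,\dots,\gamma_j)$ in $\Gamma$, put $q_\sigma=q_{\gamma_0}\,\dd q_{\gamma_1}\wedge\dots\wedge\dd q_{\gamma_j}$. Consider the finite sums
\[
J_j=\sum_{\sigma\in L_j/\Gamma}\ \int_{\sigma\times D}\dd q_\sigma\wedge\eta\qquad(0\le j\le k).
\]
We apply Stokes' theorem to $q_\sigma\wedge\eta$ on $\sigma\times D$. There is no contribution from $\sigma\times\partial D$, since this set misses $U_{\gamma_0}$ by the choice of $D$.

For $j=0$ we have $q_1\,\dd\eta=\theta$, so
\[
J_0=-\int_{\{1\}\times D}\theta\ne0.
\]
For $1\le j\le k$ we have $q_\sigma\wedge\dd\eta=0$, because every $q_\gamma$ is locally constant on $\Gamma O$. Hence
\[
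J_j=\sum_{r=0}^j(-1)^r\sum_{\sigma\in L_j/\Gamma}\ \int_{\partial_r\sigma\times D}q_\sigma\wedge\eta.
\]
Fix $r$. As $\Gamma$ acts freely on $L_{j-1}$, we may enumerate $L_j/\Gamma$ as follows: take one representative $\sigma'$ of each orbit in $L_{j-1}$, and insert at position $r$ each $h\in\Gamma$ for which the resulting tuple $\sigma$ lies in $L_j$.

The last restriction can be dropped. Indeed, if $\sigma\notin L_j$, then $\tau^{-1}h\notin B$ for some vertex $\tau$ of $\sigma'$. By Lemma~\ref{lem:mix}(3), the set $U_\tau\cap U_h$ then misses $\sigma'\times D$, so $q_\sigma$ vanishes there.

We may therefore sum over all $h\in\Gamma$. Since $\sum_hq_h=1$ and $\sum_h\dd q_h=0$, the forms $q_\sigma$ add up to $\dd q_{\sigma'}$ if $r=0$, and to $0$ if $r\ge1$. This shows that $J_j=J_{j-1}$, and so $J_k=J_0\ne0$.

On the other hand, the $k+1$ entries of any $\sigma\in L_k$ lie in the $k$-element set $\gamma_0B$. Two of them coincide, so $\dd q_\sigma=\dd q_{\gamma_0}\wedge\dots\wedge\dd q_{\gamma_k}=0$. Thus $J_k=0$, a contradiction.
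\end{proof}

\section{Finite samples of Riemannian metrics}\label{sec:diffeo}

In this section we verify the hypothesis of Theorem~\ref{thm:B} for groups of diffeomorphisms. We use the orbit map $\gamma\mapsto\gamma_*g$ of \cite{GWY,GWXY}, evaluated at finitely many points.

For $x\in N$, let $\mathcal P_x$ be the symmetric space of inner products on $T_xN$. It is a Hadamard manifold. The distance between two inner products is $(\sum_i\log^2e_i)^{1/2}$, where the $e_i$ are the eigenvalues of one relative to the other \cite[Chapter~II.10]{BH}.

\begin{prop}\label{prop:diffeo}
A countable $\mu$-discrete subgroup $\Gamma\le\Diff(N)$ satisfies the hypothesis of Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
After rescaling, we may assume that $\mu$ is a probability measure. (If $\mu=0$, then $\Gamma$ is finite and any probability measure will do.) Let $\delta_x(\gamma,\tau)$ be the distance between $(\gamma_*g)_x$ and $(\tau_*g)_x$ in $\mathcal P_x$. It is continuous in $x$. The eigenvalues of $(\tau_*g)_x$ relative to $(\gamma_*g)_x$ are the squares of the singular values of $D_{\gamma^{-1}x}(\tau^{-1}\gamma)$. The number $\kappa_x(\gamma,\tau)$ is the largest absolute value of the logarithms of these singular values. Hence, with $C=2\sqrt{\dim N}$,
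\[
\kappa_x(\gamma,\tau)\le\delta_x(\gamma,\tau)\le C\kappa_x(\gamma,\tau).
\]
Put
\[
\rho_+(\gamma)=C\max_{x\in N}\kappa_x(\gamma,1),\qquad
\rho_-(\gamma)=\inf_{\tau\in\Gamma}d_{\tau_*\mu,g}(\gamma,1)-1.
\]
Then $\rho_-\to\infty$ by $\mu$-discreteness. By definition $\kappa_x(\gamma,\tau)=\kappa_{\tau^{-1}x}(\tau^{-1}\gamma,1)$, so
\[
\max_x\delta_x(\gamma,\tau)\le\rho_+(\tau^{-1}\gamma),\qquad
\|\delta_\bullet(\gamma,\tau)\|_{L^2(\mu)}\ge\rho_-(\tau^{-1}\gamma)+1.
\]
Let $T\subset\Gamma$ be finite. Approximating finitely many integrals by Riemann sums, we find a finitely supported probability measure $\nu$ on $N$ with $\|\delta_\bullet(\gamma,\tau)\|_{L^2(\nu)}\ge\rho_-(\tau^{-1}\gamma)$ for all $\tau,\gamma\in T$. Let $M=\prod_{x\in\supp\nu}\mathcal P_x$, with the metric tensor of $\mathcal P_x$ multiplied by $\nu(\{x\})$, and let $f(\gamma)=((\gamma_*g)_x)_x$. Then $d(f(\tau),f(\gamma))=\|\delta_\bullet(\gamma,\tau)\|_{L^2(\nu)}$, which satisfies both required bounds.
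\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the notation of Section~\ref{subsec:assembly}. Let $\xi\in K_*(Y)$ satisfy $[P]/\xi=0$. We must show that $\ch\xi$ maps to zero in $H_*(B\Gamma)$.

Let $S_i$ be finite sets increasing to $\Gamma$, each containing all values of all $\gamma_{ab}$ on $\supp\phi_a\cap\supp\phi_b$. Let $0<\varepsilon_i<1$ tend to $0$. Proposition~\ref{prop:essential} provides essential $(S_i,\varepsilon_i)$-Bott maps $\alpha_i\colon W_i\to\R^{n_i}$. We omit the index $i$ when it is fixed.

\smallskip
\noindent\emph{Step (1). A family of Bott maps over $Y$.}
Let $Z=W/\Gamma$ and $E=(\widetilde Y\times W)/\Gamma$, and let $\pi\colon E\to Y\times Z$ be the natural covering. Define $\bar\alpha\colon E\to\R^n$ by
\[
\bar\alpha[s_a(y),w]=\sum_b\phi_b(y)\,\alpha(\gamma_{ab}(y)^{-1}w).
\]
This is well defined because $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$. Almost invariance gives
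\begin{equation}\label{eq:close}
|\bar\alpha[s_a(y),w]-\alpha(w)|\le\varepsilon\qquad(y\in\supp\phi_a,\ w\in W).
\end{equation}
In particular $\{|\bar\alpha|\le1\}$ is compact, so we have a class $u=\pi_!\Bott(\bar\alpha)$ in $K^0(Y\times Z)$.

We express $u$ in terms of $P$. Let $W^+$ be the one-point compactification of $W$, and put $A=C(W^+)\rtimes_{\mathrm r}\Gamma$ and $I=C_0(W)\rtimes_{\mathrm r}\Gamma=\mathcal K(\Hm_{\pi_W})$. The sequence $0\to I\to A\to\Cr\to0$ is split exact, so $K^*(Z)=K_*(I)$ injects into $K_*(A)$. Define a $*$-homomorphism
\[
\Theta\colon C(E^+)\to M_l(C(Y)\otimes A),\qquad
\Theta(\psi)_{ab}=\sqrt{\phi_a\phi_b}\;\psi[s_a,\,\cdot\,]\,\gamma_{ab}.
\]
Then $\Theta(1)=P$. For $\psi\in C_0(E)$ we have $\Theta(\psi)=V\psi V^*$, where $V$ is the isometry
\[
V\colon\Hm_\pi\to(C(Y)\otimes\Hm_{\pi_W})^l,\qquad
(V\zeta)_a(y,w)=\sqrt{\phi_a(y)}\;\zeta[s_a(y),w].
\]
So the restriction $C_0(E)\to M_l(C(Y)\otimes I)$ of $\Theta$ induces $\pi_!$. Applying $\Theta$ entrywise, put $Q=\Theta(\beta\circ\bar\alpha)$. The image of $u$ in $K_0(C(Y)\otimes A)$ is then $[Q]-\operatorname{rank}(\beta_\infty)[P]$. Since $[P]/\xi=0$, we conclude that
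\begin{equation}\label{eq:reduce}
[Q]/\xi=0\quad\Longrightarrow\quad u/\xi=0\ \text{ in }K^*(Z).
\end{equation}

\smallskip
\noindent\emph{Step (2). We have $[Q_i]/\xi=0$ for all large $i$.}
Let $A_i'=M_{2^{n_i/2}}(A_i)$. This algebra contains $\Cr$ and the projection $e_i=\beta\circ\alpha_i$. By \eqref{eq:lip}, almost invariance and \eqref{eq:close},
\[
\|\gamma e_i\gamma^{-1}-e_i\|\le2\varepsilon_i\quad(\gamma\in S_i),\qquad
\|Q_i-e_iP\|\le2\varepsilon_i.
\]
For the second estimate, note that $Q_i(y)$ is the product of the diagonal matrix with entries $\beta\circ\bar\alpha_i[s_a(y),\,\cdot\,]$ and the projection $P(y)$, where only indices with $\phi_a(y)>0$ matter.

By the first estimate, $t\mapsto(e_it)_i$ defines a $*$-homomorphism
\[
\Phi\colon\Cr\to\textstyle\prod_iA_i'\big/\bigoplus_iA_i'.
\]
By the second, $(Q_i)_i$ differs from $(e_iP)_i$ by a null sequence. It is therefore a projection in $M_l(C(Y)\otimes\prod_iA'_i)$ which lifts $\Phi(P)$. By naturality, the class $[(Q_i)_i]/\xi\in K_*(\prod_iA_i')$ maps to $\Phi_*([P]/\xi)=0$ in the $K$-theory of the quotient. Hence it comes from $K_*(\bigoplus_iA_i')=\bigoplus_iK_*(A_i')$, and its $i$-th component $[Q_i]/\xi$ vanishes for all large $i$.

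\smallskip
\noindent\emph{Step (3). Passing to cohomology.}
Fix such an $i$, so that $u/\xi=0$ by \eqref{eq:reduce}. By Lemma~\ref{lem:ch}, the class $v=\ch u$ equals $\pi_![\bar\alpha]$, which lies in the single degree $n$. Let $\xi_j\in H_j(Y)$ be the components of $\ch\xi$. The classes $v/\xi_j$ lie in different degrees and add up to zero, so $v/\xi_j=0$ for every $j$.

Pick $y\in Y$ and $a$ with $\phi_a(y)>0$. The map $w\mapsto[s_a(y),w]$ identifies $\pi_W$ with the restriction of $\pi$ over $\{y\}\times Z$. By \eqref{eq:close}, the linear homotopy from $\bar\alpha[s_a(y),\,\cdot\,]$ to $\alpha$ has compact zero set. Since $\alpha$ is essential,
\[
v|_{\{y\}\times Z}=(\pi_W)_![\alpha]\ne0.
\]

Now let $\omega\in H^j(B\Gamma)$. Let $\omega_Y\in H^j(Y)$ and $\omega_Z\in H^j(Z)$ be the corresponding characteristic classes of the principal bundles $\widetilde Y\to Y$ and $W\to Z$. Both bundles pull back to the bundle $\widetilde Y\times W\to E$, so $\omega_Y$ and $\omega_Z$ have the same pullback to $E$. The projection formula gives $\omega_Y\cup v=\omega_Z\cup v$ on $Y\times Z$. Take the slant product with $\xi_j$. As $Y$ is connected, the K\"unneth formula yields
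\[
\langle\omega_Y,\xi_j\rangle\,v|_{\{y\}\times Z}=\pm\,\omega_Z\cup(v/\xi_j)=0.
\]
Thus $\langle\omega_Y,\xi_j\rangle=0$ for all $j$ and $\omega$, and $\ch\xi$ maps to zero in $H_*(B\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:diffeo} with Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
An admissible Hilbert--Hadamard space $\mathcal X$ is, in particular, a complete CAT(0) space with an increasing sequence of closed convex subsets $M_1\subset M_2\subset\cdots$ which are isometric to Hadamard manifolds and have dense union. A coarse embedding $f_0\colon\Gamma\to\mathcal X$ satisfies both inequalities of Theorem~\ref{thm:B} on all of $\Gamma$, for suitable $\rho_\pm$. Given a finite set $T$, choose $M_i$ within distance $1/2$ of each point of $f_0(T)$. The nearest-point projection onto $M_i$ is $1$-Lipschitz \cite[Proposition~II.2.4]{BH}. Its composite with $f_0$ therefore satisfies the hypothesis of Theorem~\ref{thm:B} for $\rho_+$ and $\rho_--1$.

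Finally, let $\Gamma$ act isometrically and metrically properly on an admissible continuous field. By the definitions in \cite{GWXY}, the base is compact and the fibers are admissible. Moreover, for a continuous section $s$, the functions $z\mapsto d(s(z),(\gamma s)(z))$ are continuous, and their minima tend to infinity with $\gamma$. Let $\rho_-(\gamma)$ and $\rho_+(\gamma)$ be the minimum and maximum of this function. Fix a point $z_0$ of the base and put $f_0(\gamma)=(\gamma s)(z_0)$. Since the action is isometric, $d(f_0(\tau),f_0(\tau\gamma))=d(s(z),(\gamma s)(z))$ for a point $z$ in the orbit of $z_0$. This number lies between $\rho_-(\gamma)$ and $\rho_+(\gamma)$, so $f_0$ is a coarse embedding into the fiber over $z_0$.
\end{proof}

\end{document}
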